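\documentclass{iopart}
\usepackage{iopams}
\usepackage{amssymb,amstext}

\begin{document}

\title[Diffusivity maximum of silica under high pressure]
{The diffusivity maximum of compressed silica precedes the maximum of
five-fold coordination: rigorous bounds for a network model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-diffusion in silica melts under pressure is studied analytically for
an off-lattice mean-field model. Brownian Si and O atoms are linked by
springs and exchange bonds, while compression raises the Si coordination
from four to six. We derive upper and lower bounds on the self-diffusion
constants and prove that there is a diffusivity maximum. For any ratio of
the two exchange rates of the model, it occurs strictly before the fraction
of five-fold coordinated Si reaches its own maximum. For equal rates, it
lies at a mean Si coordination between 4.48 and 4.82, and near it the bounds
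differ by about 3\%. If the coordination obeys an ideal mass-action law, the
pressure difference between the two maxima and the width of the diffusivity
peak both scale with temperature. These results agree with trends seen in
molecular dynamics simulations.
\end{abstract}

\section{Introduction}
Most liquids slow down when they are compressed. In silica and many silicate
melts, diffusion first becomes faster, and it slows down only at high
pressure \cite{angell82,poe97}. In the same pressure range, SiO$_4$
tetrahedra give way to SiO$_5$ and SiO$_6$ units. Since the molecular
dynamics (MD) work of Angell {\it et al} \cite{angell82}, five-fold
coordinated silicon has been held responsible for the anomaly. Later
simulations support this view \cite{tsuneyuki95,barrat97,bryce99}, and the
coordination change has also been followed from first principles
\cite{karki07}.

Horbach \cite{horbach08} studied the problem with the CHIK pair potential
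\cite{carre08}. He found a diffusivity maximum near 20\,GPa that becomes
more pronounced on cooling, and he attributed it to a competition between
fast five-fold and slow six-fold coordinated Si. His data contain a further
feature. The five-fold fraction $P_5$ peaks at about 25\,GPa for
$T=2100$--2230\,K and at about 30\,GPa for 3580\,K. Thus the diffusivity
turns over while $P_5$ is still growing.

The available explanations rest on simulations or on approximations of
unknown accuracy. Mode-coupling theory (MCT) reproduces the maximum, but it
has to be solved numerically with simulated structure factors
\cite{voigtmann08}. Two-state models postulate the activation energies
\cite{russo18}. Kinetic anomalies of a network liquid have recently been
obtained within the approximations of random first-order transition theory
\cite{brown26}. Closest to our approach, Hung {\it et al} \cite{hung13} wrote
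the diffusion constant as the rate of coordination changes times a mean
squared displacement per change, and measured both factors by MD. Recent
simulations of basaltic melts with machine-learned potentials likewise
conclude that bond exchange has to be considered in addition to static
populations \cite{zeng26}. To our knowledge, a diffusivity maximum has not
been proved for any microscopic model of silica, nor has its position
relative to the maximum of $P_5$ been derived.

In this work, we do both for a model that combines the phantom network of
James and Guth \cite{james43} with bond renewal as in transient network
theory \cite{green46}. The displacement caused by bond exchange is
calculated, including the relaxation of the whole network and all
correlations between successive exchanges. The starting point is the
variational formula for diffusion constants
\cite{demasi89,spohn91,trinkle18}. It readily gives upper bounds, whereas
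lower bounds are harder to obtain (see \cite{shapira26} for a dual
principle). We derive a recursion that gives both, with enough accuracy to
locate the maximum. It extends the familiar resistance estimates for trees
\cite{lyons16} to a network with changing bonds. All proofs refer to this
model and not to the CHIK Hamiltonian.

\section{The model and details of the calculation}
Each Si--O bond is a spring of energy $K{\bf b}^2/2$, where ${\bf b}$ is the
bond vector. In equilibrium, each Cartesian component of ${\bf b}$ is
Gaussian with variance $\sigma^2=k_{\rm B}T/K$. The atoms perform Brownian
motion under the spring forces, with bare diffusion constant $D_0$.

The coordination number $z$ is 4, 5 or 6 for Si, and 2 or 3 for O. We regard
Si as having two sites for extra bonds and O as having one. Each site is
occupied with probability $x$, $0<x<1$, so that
\begin{equation}
\fl P_4=(1-x)^2,\quad P_5=2x(1-x),\quad P_6=x^2,\qquad P_2=1-x,\quad P_3=x .
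\label{eq:P}
\end{equation}
The mean coordination $\bar z$ is $4+2x$ for Si and $2+x$ for O, as the
composition SiO$_2$ requires. Compression increases $x$. The five-fold
fraction is largest at $x=1/2$, where it equals 50\%, close to the value
found with the CHIK potential \cite{horbach08}.

An atom with an extra bond can hand one of its bonds to an atom of the same
species that has a vacant site. Hence an atom of species $\alpha$ gains a
bond at the rate $g_z=\nu_\alpha(z_{\max}-z)x$ and gives one up at the rate
$l_z=\nu_\alpha(z-z_{\min})(1-x)$. The bond given up is chosen uniformly
among all $z$ bonds. The fluxes $F_z=P_zg_z=P_{z+1}l_{z+1}$ are
\begin{equation}
F_4=\nu_{\rm Si}(1-x)P_5,\qquad F_5=\nu_{\rm Si}\,xP_5,\qquad
F_2=\nu_{\rm O}P_5/2 .
\label{eq:F}
\end{equation}
The rates $\nu_{\rm Si},\nu_{\rm O}\ge0$ are arbitrary, but not both zero.
Unless stated otherwise, they and $\sigma$ are constant along an isotherm.

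The mean-field assumption is that there are no rings and that former partners
never meet again. Thus a tagged atom is the root of a tree $G$ with
alternating Si and O shells. We keep $n$ shells. The atoms of the last shell
are fixed in space, and only their coordination numbers are recorded. In
equilibrium the coordination numbers are independent, with distribution $P_z$
for the root and $zP_z/\bar z$ for every other atom. A {\it branch} consists
of a bond (its top bond), the atom at the outer end of this bond, and all
descendants of that atom. There are three kinds of events:
\begin{enumerate}
\item An atom gains a bond. A new branch, drawn from equilibrium, is inserted
at a random place in the list of its children.
\item An atom gives up the bond to a child. That branch is removed.
\item An atom gives up the bond to its parent, and another atom takes it
over. The branch is replaced by a new one. Its first atom has coordination
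$z+1$ with probability proportional to $F_z$, and the rest is drawn from
equilibrium.
\end{enumerate}
In the last shell, (i) and (ii) only change $z$. All bond vectors of a new
branch are drawn from the Gaussian distribution, and the surviving atoms do
not move during an event. Events (i) and (ii) are in detailed balance by the
definition of $F_z$. Event (iii) is in detailed balance with itself, because
it removes atoms of coordination $z+1$ with the flux $F_z/\bar z$.

Let $D_n=\lim_{t\to\infty}\langle r^2(t)\rangle/(6t)$ be the self-diffusion
constant of the root. Let $\xi_v$ be one Cartesian coordinate of atom $v$,
with $v=0$ for the root, and let $b_e=\xi_{\rm parent}-\xi_{\rm child}$ for a
bond $e$. Since the dynamics is reversible, we have \cite{demasi89,spohn91}
\begin{equation}
\fl D_n=\inf_\Phi\Big\{D_0\sum_{v\ {\rm mobile}}
\Big\langle\Big[\frac{\partial(\xi_0-\Phi)}{\partial\xi_v}\Big]^2\Big\rangle
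+\frac12\Big\langle\sum_{\rm events}{\rm rate}\times(\Delta\Phi)^2\Big\rangle\Big\}.
\label{eq:var}
\end{equation}
Here $\Phi$ is a function of $G$ and the $b_e$, and $\Delta$ denotes the
change in an event. This is the Green--Kubo formula with the time integral of
the force correlation function written in variational form.

It suffices to consider linear functions $\Phi=\sum_e\theta_e(G)b_e$. Indeed,
for a general $\Phi$ put
$\theta_e=\langle\Phi b_e|G\rangle/\sigma^2
=\langle\partial\Phi/\partial b_e|G\rangle$, and put $\theta_e=0$ for absent
bonds. Replacing $\Phi$ by $\sum_e\theta_eb_e$ does not increase the first
term of (\ref{eq:var}), by Jensen's inequality. For a given event, the
variables $b_e/\sigma$ of all old and new bonds are orthonormal, and
$\langle b_e\Delta\Phi\rangle=\sigma^2\Delta\theta_e$. By Bessel's
inequality, the second term does not increase either. For linear $\Phi$ it
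equals $\sigma^2Q(\theta)$, where
\begin{equation}
Q(\theta)=\frac12\Big\langle\sum_{\rm events}{\rm rate}\times
\|\Delta\theta\|^2\Big\rangle,\qquad \|\theta\|^2=\sum_e\theta_e^2 .
\label{eq:Q}
\end{equation}
The first term vanishes exactly when $\theta$ is a {\it unit flow}. This means
that a total current of one leaves the root and that the current is conserved
at all other mobile atoms.

In a viscous melt, bond exchange is much slower than elastic relaxation. We
therefore let $D_0\to\infty$. The problem is a finite-dimensional quadratic
one, so in this limit the first term becomes a constraint. We obtain the
diffusion constant
\begin{equation}
D=\sigma^2\lim_{n\to\infty}\ \min_{\rm unit\ flows}Q(\theta).
\label{eq:D}
\end{equation}
The minimum increases with $n$, because averaging a flow over the outermost
shell and discarding that shell cannot increase $Q$. Hence the limit exists,
and $D_n\le D$ for all $n$ and $D_0$.

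\section{Results}
We shall prove the following statements, where $D_{\rm Si}$ and $D_{\rm O}$
refer to a tagged Si and a tagged O atom.

\medskip\noindent
{\bf (A)} {\it For all $x$ and all rates,}
\begin{equation}
\frac1{18}\le\frac{D_{\rm Si}}{\sigma^2(\nu_{\rm Si}+\nu_{\rm O})P_5}\le0.41 .
\label{eq:A}
\end{equation}
{\it In particular, $D_{\rm Si}$ is positive and tends to zero in both the
tetrahedral and the octahedral limit.}

\medskip\noindent
{\bf (B)} {\it For all rates, $D_{\rm Si}(x)<D_{\rm Si}(0.3)$ whenever
$x\ge1/2$. Thus the diffusivity maximum lies strictly before the maximum of
$P_5$.}

\medskip\noindent
{\bf (C)} {\it For $\nu_{\rm Si}=\nu_{\rm O}$, one has
$D_{\rm Si}(x)<D_{\rm Si}(0.3)$ unless $0.24<x<0.41$. Thus the maximum lies
at a mean Si coordination}
\begin{equation}
4.48<\bar z<4.82 .
\label{eq:C}
\end{equation}
{\it The maximum of $D_{\rm O}$ also lies at $x<1/2$, and
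$1.22<D_{\rm O}/D_{\rm Si}<1.30$ at $x=0.3$.}

\medskip
To bound (\ref{eq:D}), we first consider a single branch in equilibrium, with
first atom $v$. A flow $\theta$ on the branch is conserved at its mobile
atoms. It may depend on the whole branch, and so may its value $I$ on the top
bond. Let $Q_{\rm b}$ be the sum (\ref{eq:Q}) over all events of the atoms in
the branch, where the term for the replacement of the whole branch is taken as
$\langle(l_z/z)\|\theta\|^2\rangle$. By detailed balance, this term is exactly
what the old and the new branch contribute to (\ref{eq:Q}) in event (iii). We
construct constants $R$ and $W$ such that every flow satisfies
\begin{equation}
\langle\|\theta\|^2\rangle\ge R\langle I\rangle^2,\qquad
Q_{\rm b}\ge W\langle I\rangle^2 .
\label{eq:ind}
\end{equation}

Suppose that (\ref{eq:ind}) holds with constants $R'$ and $W'$ for the
branches of the children of $v$. If $v$ is in the last shell, put $R'=W'=0$.
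Let $a_z$ be the mean of $I$ given that $v$ has coordination $z$. The mean
currents into the $z-1$ children then add up to $a_z$. We apply
(\ref{eq:ind}) to each child with everything outside its branch held fixed,
and then use the Jensen and Cauchy--Schwarz inequalities. Given $z$, the
children contribute at least $R'a_z^2/(z-1)$ to the norm. The events in their
branches contribute at least $W'a_z^2/(z-1)$ to $Q_{\rm b}$. The top bond adds
at least $a_z^2$ to the norm.

The events of $v$ itself remain. The gain $z\to z+1$ and its reverse together
have the weight $zF_z/\bar z$. In a gain, the mean current on the top bond
changes by $a_{z+1}-a_z$. The new child is inserted at a random place, so it
carries the mean current $a_{z+1}/z$. The total mean current into the old
children therefore changes by $a_{z+1}(z-1)/z-a_z$. A difference of flows is
again a flow, so (\ref{eq:ind}) gives
\[
\fl \langle\|\Delta\theta\|^2\rangle\ge(a_{z+1}-a_z)^2
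+R'\Big[(z-1)\Big(\frac{a_{z+1}}{z}-\frac{a_z}{z-1}\Big)^2
+\frac{a_{z+1}^2}{z^2}\Big].
\]
Finally, an atom of coordination $z+1$ gives up its top bond with the weight
$F_z/\bar z$, at a cost of at least $a_{z+1}^2(1+R'/z)$. Collecting the terms,
we find $\langle\|\theta\|^2\rangle\ge{\cal R}(a)$ and
$Q_{\rm b}\ge{\cal W}(a)$, where $c_z=z+zR'/(z-1)$ and
\begin{eqnarray}
\fl \bar z\,{\cal R}(a)=\sum_zP_zc_za_z^2, \label{eq:R}\\
\fl \bar z\,{\cal W}(a)=W'\sum_z\frac{zP_z}{z-1}a_z^2
+\sum_{z<z_{\max}}F_z\big[c_za_z^2-2(z+R')a_za_{z+1}+c_{z+1}a_{z+1}^2\big].
\label{eq:W}
\end{eqnarray}
Hence (\ref{eq:ind}) holds if $R$ and $W$ are the minima of ${\cal R}$ and
${\cal W}$ under the constraint $\sum_zzP_za_z=\bar z$.

The same argument applies to the root, where a current of one is shared among
$z$ children. In a gain, the new child takes the mean current $1/(z+1)$ from
the old ones. This costs at least
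$R[z^{-1}+1]/(z+1)^2=R/[z(z+1)]$. Therefore
\begin{equation}
Q(\theta)\ge W\sum_z\frac{P_z}{z}+R\sum_{z<z_{\max}}\frac{F_z}{z(z+1)},
\label{eq:root}
\end{equation}
where $R$ and $W$ belong to the species of the first shell.

For the upper bound, we take the unit flow that is divided equally among the
children of every atom. For this flow, an event in a child's branch changes
no current outside that branch, and every step above is an equality with
$a_z\equiv1$. Thus the same recursion gives both bounds. The lower one follows
by minimizing over $a$, and the upper one by setting $a\equiv1$.

For $a\equiv1$ the recursion is linear, $R=1+sR'$ and $W=w+sW'$. With
(\ref{eq:P}) and (\ref{eq:F}), the coefficients are
\begin{eqnarray*}
\fl s_{\rm Si}=\frac{40-5x+x^2}{60(2+x)},\qquad
w_{\rm Si}=\nu_{\rm Si}P_5\,\frac{1+(35-8x)R_{\rm O}/60}{4+2x},\\
\fl s_{\rm O}=\frac{4-x}{4+2x},\qquad
w_{\rm O}=\nu_{\rm O}P_5\,\frac{1+3R_{\rm Si}/2}{4+2x}.
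\end{eqnarray*}
Put $d=1-s_{\rm Si}s_{\rm O}$, which is at least $2/3$. The iteration converges
to $R_{\rm O}=(1+s_{\rm O})/d$ and
$W_{\rm O}=(w_{\rm O}+s_{\rm O}w_{\rm Si})/d$, and to the same expressions with
Si and O interchanged. For a Si root, the two sums in (\ref{eq:root}) are
$u=(15-6x+x^2)/60$ and $\nu_{\rm Si}P_5(3-x)/60$. This gives the closed form
\begin{eqnarray}
\fl D_{\rm Si}\le\sigma^2P_5\,[\nu_{\rm Si}U_1(x)+\nu_{\rm O}U_2(x)],
\label{eq:up}\\
\fl U_1=u\,s_{\rm O}\,\frac{1+(35-8x)R_{\rm O}/60}{(4+2x)d}
+\frac{3-x}{60}R_{\rm O},\qquad
U_2=u\,\frac{1+3R_{\rm Si}/2}{(4+2x)d}. \nonumber
\end{eqnarray}
Both $U_1$ and $U_2$ are positive, decreasing and convex on $[0,1]$. These
three properties are preserved by sums and products, and they hold for every
factor, including $1/d=\sum_k(s_{\rm Si}s_{\rm O})^k$. Table~\ref{tab1} lists
the values that we need.

\begin{table}
\caption{\label{tab1}The coefficients in (\ref{eq:up}), rounded upwards.}
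\begin{center}
\begin{tabular}{llllll}
\br
$x$ & 0 & 0.24 & 0.30 & 0.41 & 0.50\\
\mr
$P_5$ & 0 & 0.3648 & 0.42 & 0.4838 & 0.5\\
$U_1$ & 0.4079 & 0.2431 & 0.2180 & 0.1812 & 0.1577\\
$U_2$ & 0.3750 & 0.2377 & 0.2160 & 0.1837 & 0.1626\\
\br
\end{tabular}
\end{center}
\end{table}

We now turn to the lower bound. Write
$y=(R_{\rm Si},R_{\rm O},W_{\rm Si},W_{\rm O})$. Let $M(y)$ consist of the four
constrained minima of (\ref{eq:R}) and (\ref{eq:W}), where the primed
constants are those of the other species. Each component of $M$ is a minimum
of affine functions of $y$ with non-negative coefficients. Hence $M$ is
increasing and concave. The iterates $M^n(0)$ increase and are bounded by the
values for $a\equiv1$. They converge to a fixed point $y^*$, which can be
inserted in (\ref{eq:root}) to bound $D/\sigma^2$ from below.

Any positive $y$ with $M(y)\ge y$ satisfies $y\le y^*$. To see this, let
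$\lambda\le1$ be the largest number with $\lambda y\le y^*$. Then
$y^*\ge M^2(\lambda y)\ge\lambda y+(1-\lambda)M^2(0)$. All components of
$M^2(0)$ are positive, so $\lambda=1$. A lower bound can therefore be verified
in a single step of the recursion.

At $x=0.3$, the vector ${\bf p}=(zP_z)$ is $(1.96,2.10,0.54)$ for Si and
$(1.4,0.9)$ for O. If a form in (\ref{eq:R}) or (\ref{eq:W}) has the matrix
$A$, the constrained minimum is $\bar z/({\bf p}\cdot A^{-1}{\bf p})$. We
choose $R_{\rm Si}=1.61$ and $R_{\rm O}=2.22$. Their images under $M$ are
\[
\fl \frac{4.6}{1.96/1.74+2.10/1.555+0.54/1.444}>1.613,\qquad
\frac{2.3}{1.4/2.61+0.9/1.805}>2.222 .
\]
With $W$ measured in units of $P_5$, the matrices of (\ref{eq:W}) are
\begin{eqnarray*}
\fl A_{\rm Si}=\nu_{\rm Si}\left(\begin{array}{ccc}
4.872&-4.354&0\\-4.354&7.775&-2.166\\0&-2.166&2.5992\end{array}\right)
+W_{\rm O}\,{\rm diag}\Big(\frac{49}{75},\,0.525,\,0.108\Big),\\
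\fl A_{\rm O}=\nu_{\rm O}\left(\begin{array}{cc}
2.61&-1.805\\-1.805&2.7075\end{array}\right)
+W_{\rm Si}\,{\rm diag}(1.4,\,0.45).
\end{eqnarray*}
Table~\ref{tab2} shows that $M(y)\ge y$ for three choices of the rates. Its
last column is the resulting bound from (\ref{eq:root}),
$D_{\rm Si}/(\sigma^2P_5)\ge0.2215\,W_{\rm O}+0.045\,\nu_{\rm Si}R_{\rm O}$.

\begin{table}
\caption{\label{tab2}Verification of the lower bounds at $x=0.3$. The images
under $M$ and the bounds are rounded downwards.}
\begin{center}
\begin{tabular}{llll}
\br
$(\nu_{\rm Si},\nu_{\rm O})$ & trial $(W_{\rm Si},W_{\rm O})$ & image &
$D_{\rm Si}/(\sigma^2P_5)\ge$\\
\mr
$(1,1)$ & $(0.88,\ 1.45)$ & $(0.8812,\ 1.4502)$ & 0.4210\\
$(1,0)$ & $(0.585,\ 0.42)$ & $(0.5890,\ 0.4204)$ & 0.1929\\
$(0,1)$ & $(0.25,\ 0.93)$ & $(0.2519,\ 0.9384)$ & 0.2059\\
\br
\end{tabular}
\end{center}
\end{table}

\medskip\noindent
{\it Proof of (A).} The upper bound follows from (\ref{eq:up}), since
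$U_i(x)\le U_i(0)<0.41$. For the lower bound, the constraint implies
$\sum_zzP_za_z^2\ge\bar z$. By (\ref{eq:R}), the fixed point $y^*$ thus obeys
$R_{\rm O}\ge1+R_{\rm Si}/2$ and $R_{\rm Si}\ge1+R_{\rm O}/5$. Hence
$R_{\rm O}\ge5/3$ and $R_{\rm Si}\ge4/3$. For oxygen, the bracket in
(\ref{eq:W}) is then at least
\[
\frac{14}{3}a_2^2-\frac{20}{3}a_2a_3+5a_3^2\ge\frac{22}{9}\max(a_2^2,a_3^2)
\ge\frac{22}{9},
\]
so that $W_{\rm O}\ge11\nu_{\rm O}P_5/27$. With $u\ge1/6$ and $3-x\ge2$,
(\ref{eq:root}) gives
$D_{\rm Si}\ge\sigma^2P_5(\nu_{\rm Si}/18+11\nu_{\rm O}/162)$, which implies
(\ref{eq:A}).

\medskip\noindent
{\it Proof of (B).} The form $Q$ is linear in the two rates, and the minimum
of a sum is at least the sum of the minima. The last two rows of
table~\ref{tab2} therefore give, for arbitrary rates,
\[
D_{\rm Si}(0.3)\ge\sigma^2(0.0810\,\nu_{\rm Si}+0.0864\,\nu_{\rm O}).
\]
For $x\ge1/2$ we have $P_5\le1/2$ and $U_i(x)\le U_i(1/2)$. By
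table~\ref{tab1},
\[
D_{\rm Si}(x)\le\sigma^2(0.0789\,\nu_{\rm Si}+0.0813\,\nu_{\rm O}),
\]
which is strictly smaller.

\medskip\noindent
{\it Proof of (C).} Let both rates equal $\nu$, and measure $D$ in units of
$\sigma^2\nu$. At $x=0.3$ the two tables give
\begin{equation}
0.4210\le D_{\rm Si}/P_5\le0.4340,
\label{eq:tight}
\end{equation}
so $D_{\rm Si}(0.3)>0.1768$. By convexity, $U_1+U_2$ lies below the piecewise
linear interpolation $L(x)$ of the sums in table~\ref{tab1}.

On $(0,0.24]$ we have $|L'|/L<2.62$ and $P_5'/P_5>2.85$. Hence $P_5L$
increases there, and $D_{\rm Si}\le0.3648\times0.4808<0.1755$. On
$[0.41,0.5]$ we have $|L'|/L>1.35$ and $P_5'/P_5<0.75$. Hence $P_5L$ decreases
there, and $D_{\rm Si}\le0.4838\times0.3649<0.1766$. For $x\ge1/2$ we have
$D_{\rm Si}<0.1602$. This proves (\ref{eq:C}).

For an O root, the right-hand side of (\ref{eq:root}) is
$(3-x)W_{\rm Si}/6+P_5R_{\rm Si}/12$. The values in the two bounds at $x=0.3$
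give $0.5301\le D_{\rm O}/P_5\le0.5462$. Together with (\ref{eq:tight}), this
yields the stated ratio. The upper bound on $D_{\rm O}/P_5$ decreases with $x$
and is below $0.4191$ at $x=1/2$. Thus
$D_{\rm O}(x)<0.210<0.222<D_{\rm O}(0.3)$ for $x\ge1/2$, which completes the
proof.

\medskip
The bounds show why the two maxima differ. The number of bond exchanges is
proportional to $P_5$, but the mean squared displacement per exchange is not
constant. For equal rates, $D_{\rm Si}/(\sigma^2\nu P_5)$ is at least 0.42 at
$x=0.3$, at most 0.33 at $x=0.5$, and at most 0.18 as $x\to1$. Six-fold Si and
three-fold O atoms stiffen the network, so that it moves less when a bond is
exchanged. As a result, $D_{\rm Si}$ has already fallen by more than 9\% when
$P_5$ reaches its maximum.

Some assumptions can be relaxed. Since $D_n\le D$ and $D_n\to D$, the strict
inequalities in (B) and (C) hold for all sufficiently large finite $n$ and
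$D_0$. The proof of (B) is unchanged if $\sigma^2\nu_{\rm Si}$ and
$\sigma^2\nu_{\rm O}$ decrease with $x$, as they would for positive activation
volumes. Finally, let the springs be replaced by a smooth, confining,
isotropic bond potential $V$, for instance one with a finite rest length. The
linear trial function gives the upper bounds with $\sigma^2$ equal to the
variance of $b_e$. The lower bounds follow from Bessel's inequality for the
variables $\partial V/\partial b_e$, with $\sigma^2$ replaced by
$(k_{\rm B}T)^2/\langle(\partial V/\partial b_e)^2\rangle$. Thus (A) holds
with other constants, and there is still a diffusivity maximum.

So far, only the increase of $x$ with pressure $p$ has been used. To discuss
the temperature dependence, we assume in addition the ideal mass-action law
\begin{equation}
\Big(\frac{x}{1-x}\Big)^2=\exp\frac{(p-p_0)\Delta v}{k_{\rm B}T}.
\label{eq:mass}
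\end{equation}
Here $\Delta v>0$ is the volume saved by one extra bond, which occupies one Si
site and one O site, and $p_0(T)$ is the pressure at which $P_5$ peaks. With
$\eta=|p-p_0|\Delta v/(2k_{\rm B}T)$, we have
${\rm e}^{-\eta}/2\le P_5\le2{\rm e}^{-\eta}$. By (\ref{eq:A}) and the proof
of (B), $\sup_pD_{\rm Si}$ lies between 0.081 and 0.205 in units of
$\sigma^2(\nu_{\rm Si}+\nu_{\rm O})$. Hence
\begin{equation}
0.13\,{\rm e}^{-\eta}\le\frac{D_{\rm Si}(p)}{\sup_pD_{\rm Si}}
\le11\,{\rm e}^{-\eta}.
\end{equation}
The width of the peak is therefore of order $k_{\rm B}T/\Delta v$, whatever
the temperature dependence of the rates. For equal rates, (C) locates the
pressure $p^*$ of the diffusivity maximum at
\begin{equation}
0.72\,\frac{k_{\rm B}T}{\Delta v}<p_0-p^*<2.31\,\frac{k_{\rm B}T}{\Delta v}.
\label{eq:shift}
\end{equation}

These predictions can be compared with Ref.~\cite{horbach08}. There, the peak
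sharpens on cooling, and $p_0-p^*$ is roughly 5\,GPa near 2200\,K and 10\,GPa
at 3580\,K. A crude estimate of $\Delta v$ is half the difference between the
volumes per formula unit of vitreous silica and stishovite, about
11\,\AA$^3$. Equation (\ref{eq:shift}) then gives 2.0--6.4\,GPa and
3.2--10.4\,GPa at these two temperatures. At the simulated diffusivity maximum
$P_5$ exceeds $P_4$, which corresponds to $x>1/3$ and thus to the upper part
of the interval (\ref{eq:C}). The simulation also finds $D_{\rm O}$ slightly
above $D_{\rm Si}$, as in (C), whereas MCT gives ratios of 1.45--1.78
\cite{voigtmann08}. These comparisons are consistency checks and are not part
of the proofs.

\section{Conclusions}
We have proved that a bond-exchanging Si--O network has a diffusivity maximum
on its way from tetrahedral to octahedral coordination. In this model, the
interplay of five- and six-fold coordination proposed in
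Ref.~\cite{horbach08} takes a precise form. The five-fold fraction sets the
number of exchanges, and the growing connectivity reduces the displacement
that each of them produces. Consequently, the diffusivity peaks strictly
before the five-fold fraction does, for any ratio of the exchange rates. For
equal rates, it peaks at a mean Si coordination between 4.48 and 4.82.

The model neglects rings, angular forces and excluded volume. The populations
(\ref{eq:P}), the exchange rule and the law (\ref{eq:mass}) are assumptions.
In particular, (\ref{eq:P}) does not describe force fields for which $P_5$
rises well above 50\% \cite{barrat97}. We have not shown that $D_{\rm Si}(x)$
has only one local maximum, and the question of a liquid--liquid transition
is not addressed. The recursion (\ref{eq:R})--(\ref{eq:root}), however, uses
only the populations $P_z$ and the fluxes $F_z$. Both can be measured in MD
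simulations, which would allow a direct test of the bounds for realistic
potentials.

\end{document}
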